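\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Trop}{\R\cup\{-\infty\}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}

\title{On the range and the rarity of R-minor valuated matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Husi\'c, Loho, Smith and V\'egh found valuated matroids of rank $4$ on $32$ elements that are not \emph{R-minor}, that is, not obtainable from a matroid by weighted induction and contraction. We determine exactly where such examples exist: all valuated matroids of rank $d$ on $n$ elements are R-minor if and only if $d\le 2$, $n-d\le 2$ or $n\le 6$. The $2$-adic valuation of the non-Fano matroid is a smallest example. We also prove that, for every fixed finite set of at least three values, almost no valuated matroid with these values is R-minor. Finally, we show that the Matroid Based Valuation Conjecture of Ostrovsky and Paes Leme is true for up to five items and false from six items on.
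\end{abstract}

\section{Introduction}

A \emph{valuated matroid} of rank $d$ on a finite set $V$, in the sense of Dress and Wenzel~\cite{DW}, is a function $f\colon\binom Vd\to\Trop$, not identically $-\infty$, such that
\[
f(X)+f(Y)\le\max_{j\in Y\setminus X}\{f(X-i+j)+f(Y+i-j)\}
\]
for all $X,Y$ and all $i\in X\setminus Y$. The sets of finite value form the bases of a matroid $\dom(f)$. This paper studies which valuated matroids can be built from ordinary matroids and linear weights.

\paragraph{R-minor valuated matroids}
The relevant construction is weighted independent matching.

\begin{definition}[\cite{HLSV}]\label{def:R}
Take a bipartite graph $G=(V\cup W,U;E)$, weights $c\in\R^E$, and a matroid $\M$ on $U$ of rank $d+|W|$. For $X\in\binom Vd$, let $f(X)$ be the largest weight of a matching of $X\cup W$ onto a basis of $\M$, or $-\infty$ if there is none. A valuated matroid of this form is \emph{R-minor}, with \emph{representation} $(G,\M,c,W)$. It is \emph{R-induced} if one can take $W=\emptyset$.
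\end{definition}

Husi\'c, Loho, Smith and V\'egh~\cite{HLSV} proved that this is the smallest class containing all matroids that is closed under restriction, duality, direct sum and principal extension. Their main theorem, which settles a strengthened form of a question of Frank, gives valuated matroids of rank $4$ outside this class on every even number $n\ge32$ of elements. They also suggested that almost all valuated matroids might lie outside it. The difficulty in both problems is that no bound on $|W|$ is known, so representations can be neither enumerated nor counted.

\paragraph{Gross substitutes}
A \emph{valuation} is a monotone function $v\colon2^V\to\R$ with $v(\emptyset)=0$. Ostrovsky and Paes Leme~\cite{OPL} conjectured that every gross substitutes valuation is \emph{matroid based}, meaning that it is generated from weighted matroid rank functions by merge and endowment. Tran~\cite{Tran} proved this for at most three items, and showed that it fails from four items on if no auxiliary items may be used. The unrestricted conjecture was refuted in~\cite{HLSV} with $32$ items.

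\paragraph{Sparse paving matroids}
Two $d$-sets are \emph{adjacent} if they share $d-1$ elements, and a family of $d$-sets is \emph{stable} if no two members are adjacent. Stable families are the families of non-bases of sparse paving matroids. The examples in~\cite{HLSV} come from such families, and the suggestion about almost all valuated matroids was motivated by the conjecture that almost all matroids are sparse paving~\cite{MNWW}. Our results do not rely on that conjecture.

\subsection{Our contributions}

\paragraph{The exact range}
We determine all ranks and sizes for which Definition~\ref{def:R} is universal.

\begin{theorem}[Main]\label{thm:main}
Let $0\le d\le n$. Every valuated matroid of rank $d$ on $n$ elements is R-minor if and only if $d\le2$, $n-d\le2$, or $n\le6$.
\end{theorem}

The smallest examples come from the Fano plane $F_7$. Choose a number $a_L\in(0,\infty]$ for each of its seven lines, and define a valuated matroid $h_{\mathbf a}$ by $h_{\mathbf a}(L)=-a_L$ on the lines and $h_{\mathbf a}=0$ on the bases. These functions form the Fano cone studied in tropical geometry in~\cite{HJJS}.

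\begin{theorem}\label{thm:fano}
The following are equivalent: \emph{(i)} $h_{\mathbf a}$ is R-induced; \emph{(ii)} $h_{\mathbf a}$ is R-minor; \emph{(iii)} the minimum of the seven numbers $a_L$ is attained at least twice.
\end{theorem}

For instance, the seven non-zero $0/1$ vectors in $\mathbb Q^3$, with the negated $2$-adic valuation of their determinants, give $\mathbf a=(1,\infty,\dots,\infty)$. This valuated matroid is not R-minor.

\paragraph{Almost all valuated matroids}
We confirm the suggestion of~\cite{HLSV} in the sense of asymptotic enumeration, for every finite set of values for which it can hold.

\begin{theorem}\label{thm:almost}
Fix a finite set $A\subset\Trop$. If $|A|\le2$, then every valuated matroid with values in $A$ is R-minor. If $|A|\ge3$ and $n$ is large enough, then the proportion of R-minor functions among the valuated matroids on $[n]$ with values in $A$ is at most $\exp(-2^n/n^4)$.
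\end{theorem}

The proof shows that the proportion also tends to zero within each rank between $n/3$ and $2n/3$. It does not cover bounded rank, and we do not decide whether the real-valued R-minor functions form a set of smaller dimension than all valuated matroids.

\paragraph{The Matroid Based Valuation Conjecture}
We close the gap between $3$ and $32$ items.

\begin{theorem}\label{thm:mbv}
Every gross substitutes valuation on $n$ items is matroid based if and only if $n\le5$.
\end{theorem}

\paragraph{The method}
The proof in~\cite{HLSV} analyses a minimal representation by linear programming duality and uncrossing; one of its steps varies the weight of a single edge. We work with single edges throughout. For an edge $e$, record which optimal matchings use $e$. The resulting $0/1$ function obeys constraints that can be stated on $V$ alone, and $f$ is a linear combination of these functions. Thus $W$ and $\M$ disappear from the argument after one lemma.

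\subsection{Organization of the paper}
Section~\ref{sec:switch} derives the constraints on a single edge. Section~\ref{sec:fano} applies them to prove Theorem~\ref{thm:fano}, and Section~\ref{sec:small} completes Theorem~\ref{thm:main}. Theorems~\ref{thm:almost} and~\ref{thm:mbv} are proved in Sections~\ref{sec:almost} and~\ref{sec:mbv}, which are independent of each other.

\subsection{Notation}
We write $Sxy$ for $S\cup\{x,y\}$ and $T-xy$ for $T\setminus\{x,y\}$. A triple in $\Trop$ is \emph{tied} if its maximum occurs at least twice. The entrywise maximum of two tied triples is tied. The dual of $f$ is $f^*(X)=f(V\setminus X)$. For $w\in(\Trop)^V$, the \emph{principal extension} of $f$ adds an element $p$ with $f(X+p)=\max_{j\in V\setminus X}(f(X+j)+w_j)$. We use the following known facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:three} A valuated matroid of rank $d$ satisfies the \emph{three-term relations}: for $|S|=d-2$ and distinct $w,x,y,z\notin S$, the triple
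\[
\bigl(f(Swx)+f(Syz),\ f(Swy)+f(Sxz),\ f(Swz)+f(Sxy)\bigr)
\]
is tied. Its maximizers form the bases of a matroid. Both follow from the exchange axiom.
\item\label{F:ind} Induction of a valuated matroid through a weighted bipartite graph gives a valuated matroid, unless the result is identically $-\infty$~\cite[Theorem~9.27]{Murota}. The same then holds for the construction in Definition~\ref{def:R}.
\item\label{F:closed} R-minor valuated matroids are closed under deletion, contraction, duality, direct sum and principal extension~\cite[Section~3]{HLSV}. By shifting edge weights, they are also closed under adding affine functions $X\mapsto\gamma+\sum_{x\in X}w_x$.
\item\label{F:stable} If $\cH\subsetneq\binom Vd$ is stable, every function that is negative on $\cH$ and zero elsewhere is a valuated matroid~\cite[Section~1.1 and Appendix~A]{HLSV}.
\end{enumerate}

\section{The contribution of a single edge}\label{sec:switch}

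Throughout this section, $f$ is a valuated matroid of rank $d$ on $V$, with $2\le d\le|V|-2$.

\begin{definition}[Switch]
A \emph{switch} of $f$ consists of functions $\phi\colon\dom(f)\to\{0,1\}$, $q\colon\binom V{d-1}\to\Trop$ and $g\colon\binom V{d+1}\to\Trop$ with the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S:square} In the setting of~\ref{F:three}, if $f(Swx)+f(Syz)<f(Swy)+f(Sxz)$, then
\[
\phi(Swy)+\phi(Sxz)=\phi(Swz)+\phi(Sxy).
\]
\item\label{S:q} For $|S|=d-2$ and distinct $x,y,z\notin S$, the following triple is tied:
\[
\bigl(q(Sx)+f(Syz),\ q(Sy)+f(Sxz),\ q(Sz)+f(Sxy)\bigr).
\]
\item\label{S:g} For $|T|=d+2$ and distinct $x,y,z\in T$, the following triple is tied:
\[
\bigl(g(T-x)+f(T-yz),\ g(T-y)+f(T-xz),\ g(T-z)+f(T-xy)\bigr).
\]
\item\label{S:edge} For adjacent $X,Y$ we have $q(X\cap Y)+g(X\cup Y)\le f(X)+f(Y)$. Equality holds if $X,Y\in\dom(f)$ and $\phi(X)\ne\phi(Y)$.
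\end{enumerate}
\end{definition}

Replacing $\phi$ by $1-\phi$ gives another switch. Complementing all sets and exchanging $q$ with $g$ gives a switch of $f^*$.

\begin{lemma}\label{lem:switch}
If $f$ is R-minor, then there are finitely many switches $(\phi_e,q_e,g_e)$ and real numbers $c_e$ with $f=\sum_e c_e\phi_e$ on $\dom(f)$.
\end{lemma}

\begin{proof}
Take a representation $(G,\M,c,W)$, number its edges, and add $\eps^r$ to the weight of the $r$-th edge. Let $f^\eps$ be the resulting valuated matroid. Different matchings have different weights as polynomials in $\eps$. Hence each $X\in\dom(f)$ has a matching $\mu_X$ that is the unique optimum for all small $\eps>0$, and $\mu_X$ is also optimal for $\eps=0$. Put $\phi_e(X)=1$ if $e\in\mu_X$ and $\phi_e(X)=0$ otherwise. Then $f=\sum_ec_e\phi_e$.

The strict inequality in~\ref{S:square} persists for $f^\eps$. By~\ref{F:three}, we get $f^\eps(Swy)+f^\eps(Sxz)=f^\eps(Swz)+f^\eps(Sxy)$ for all small $\eps>0$. Comparing coefficients proves~\ref{S:square} for every $\phi_e$.

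Now fix $e=(v,u)$ with $u\in U$. Add a coloop $u^*$ to $\M$ and two elements $s,t$ to $V$. Replace $e$ by an edge $(v,u^*)$ of the same weight, and add edges $(s,u^*)$ and $(t,u)$ of weight zero. This represents a valuated matroid $F$ of rank $d+1$. Put
\[
f_0(X)=F(X+s),\qquad f_1(X)=F(X+t),\qquad q_e(R)=F(R+s+t),\qquad g_e(T)=F(T)
\]
for subsets of $V$ of the appropriate sizes. Every admissible matching covers $u^*$. So $f_0(X)$ is the optimum for $X$ in $G$ over matchings avoiding $e$, and $f_1(X)$ is the optimum over matchings using $e$. In particular, $f=\max(f_0,f_1)$.

The three-term relation of $F$ for $S+s$ and $t,x,y,z$ is~\ref{S:q} with $f_0$ in place of $f$. Exchanging $s$ and $t$ gives it for $f_1$, and the entrywise maximum gives it for $f$. Likewise,~\ref{S:g} follows from the relations for $T-xyz$ with $s,x,y,z$ and with $t,x,y,z$.

Finally, let $X=R+x$ and $Y=R+y$. The relation for $R$ and $x,y,s,t$ says that
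\[
\bigl(q_e(X\cap Y)+g_e(X\cup Y),\ f_0(X)+f_1(Y),\ f_1(X)+f_0(Y)\bigr)
\]
is tied, which gives the inequality in~\ref{S:edge}. Suppose that $\phi_e(X)=0$ and $\phi_e(Y)=1$, and form the same triple with the perturbed weights. Its second entry is $f^\eps(X)+f^\eps(Y)$ and its third entry is smaller. So its first two entries agree. Letting $\eps\to0$ gives equality in~\ref{S:edge}.
\end{proof}

\subsection{Switches near a set of negative value}\label{sec:local}

Assume that $f\le0$, and fix $X$ with $f(X)=-a$, where $0<a<\infty$. For $i,i'\in X$ and $j,j'\notin X$, write
\[
X[i;j]=X-i+j,\qquad X[ii';jj']=X-i-i'+j+j'.
\]
If $f(X[i;j])=f(X[i';j'])=0$, then~\ref{F:three} gives $f(X[i;j'])=f(X[i';j])=0$. Hence the pairs $(i,j)$ with $f(X[i;j])=0$ form a product set $C\times D$. From now on, $i,i',i''$ are distinct elements of $C$, the elements $j,j',j''\in D$ are distinct, and $Z=X[ii';jj']$.

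Given a switch, put
\[
\alpha_i=q(X-i),\quad \alpha_j(ii')=q(X-ii'+j),\qquad \beta_j=g(X+j),\quad \beta_i(jj')=g(X-i+j+j').
\]
Apply~\ref{S:q} to $X-ii'$ with $i,i',j$, to $X-ii'$ with $i',j,j'$, and to $X-ii'i''+j$ with $i,i',i''$. Together with the dual instances of~\ref{S:g}, this shows that the following triples are tied:
\begin{gather}
\bigl(\alpha_i,\ \alpha_{i'},\ \alpha_j(ii')-a\bigr),\qquad \bigl(\beta_j,\ \beta_{j'},\ \beta_i(jj')-a\bigr),\label{T1}\\
\bigl(\alpha_j(ii'),\ \alpha_{j'}(ii'),\ \alpha_i+f(Z)\bigr),\qquad \bigl(\beta_i(jj'),\ \beta_{i'}(jj'),\ \beta_j+f(Z)\bigr),\label{T2}\\
\bigl(\alpha_j(ii'),\ \alpha_j(ii''),\ \alpha_j(i'i'')\bigr),\qquad \bigl(\beta_i(jj'),\ \beta_i(jj''),\ \beta_i(j'j'')\bigr).\label{T3}
\end{gather}
Moreover,~\ref{S:edge} gives
\begin{align}
\alpha_i+\beta_j&\le-a,&&\text{with equality if }\phi(X[i;j])\ne\phi(X),\label{I1}\\
\alpha_j(ii')+\beta_i(jj')&\le f(Z),&&\text{with equality if }Z\in\dom(f)\text{ and }\phi(X[i;j])\ne\phi(Z).\label{I2}
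\end{align}

Call $(i,j)\in C\times D$ \emph{active} if $\phi(X[i;j])\ne\phi(X)$, and suppose that an active pair exists. Let
\[
\alpha=\max_{i\in C}\alpha_i,\quad I=\{i\in C:\alpha_i=\alpha\},\qquad \beta=\max_{j\in D}\beta_j,\quad J=\{j\in D:\beta_j=\beta\}.
\]
By~\eqref{I1}, we have $\alpha+\beta=-a$, and every active pair lies in $I\times J$. Write $i\sim_ji'$ if $\alpha_j(ii')<\alpha$, and $j\sim_ij'$ if $\beta_i(jj')<\beta$. By~\eqref{T3}, these relations are transitive on distinct elements. We call $Z$ \emph{blue} if $i\sim_ji'$ and $i\sim_{j'}i'$, and \emph{red} if $j\sim_ij'$ and $j\sim_{i'}j'$.

\begin{lemma}\label{lem:colour}
Suppose that an active pair exists, and let $Z=X[ii';jj']$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $f(Z)<-a$, then $Z$ is blue or red.
\item Let $f(Z)=0$. If $\{i,i'\}$ meets $I$, then $Z$ is not blue. If $\{j,j'\}$ meets $J$, then $Z$ is not red.
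\end{enumerate}
\end{lemma}

\begin{proof}
In (a), inequality~\eqref{I2} gives $\alpha_j(ii')<\alpha$ or $\beta_i(jj')<\beta$. In the first case~\eqref{T2} yields $\alpha_{j'}(ii')<\alpha$, since $\alpha_i+f(Z)<\alpha$. So $Z$ is blue. The second case is dual. In (b), if $i\in I$ and $Z$ were blue, the last entry of the first triple in~\eqref{T2} would be its unique maximum. The statement about red is dual.
\end{proof}

\section{The Fano family}\label{sec:fano}

\begin{proof}[Proof of Theorem~\ref{thm:fano}]
The implication (i)$\Rightarrow$(ii) is trivial.

\paragraph{(iii)$\Rightarrow$(i).}
Choose a line $X$ with $a_X=\min_{L\ne X}a_L$. Let $\M$ be a copy of $F_7$, and join every point to its copy with weight zero. Each line $L\ne X$ meets $X$ in a point $m$. Choose $u_L\ne m$ on the third line through $m$. If $a_L<\infty$, join $m$ to the copy of $u_L$ by an edge $e_L$ of weight $-a_L$.

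All bases of $F_7$ get value zero. For a line $L\ne X$, the two points of $L\setminus X$ must be matched to their copies, and only $e_L$ can complete these to a basis. So $L$ gets value $-a_L$. A matching for $X$ needs at least one edge $e_L$, and any single one suffices. So $X$ gets value $-\min_{L\ne X}a_L=-a_X$.

\paragraph{(ii)$\Rightarrow$(iii).}
Suppose that $f=h_{\mathbf a}$ is R-minor and that $a=a_X$ is the unique minimum. Then $a<\infty$, and Section~\ref{sec:local} applies with $C=X$ and $D=V\setminus X$. Each of the other six lines consists of a pair in $D$ and a point of $X$, which we call the \emph{label} of the pair. Two different pairs have the same label exactly when they are disjoint.

Consider any switch. For a basis $mjk$ with $X=\{m,m',m''\}$ and $j,k\in D$, let
\[
\Delta(mjk)=\phi(X)+\phi(mjk)-\phi(mm''j)-\phi(mm'k).
\]
By~\ref{S:square}, this does not depend on the order of $m',m''$ or of $j,k$. We claim that it does not depend on the basis either. If $mjl$ is a line, then~\ref{S:square} with $S=\{m\}$ gives
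\[
\phi(mjk)+\phi(mm''l)=\phi(mlk)+\phi(mm''j).
\]
Hence $\Delta(mjk)=\Delta(mlk)$, and so $\Delta(mjk)$ depends only on $m$. If $m''jk$ is a line, then~\ref{S:square} with $S=\{j\}$ gives
\[
\phi(mjk)+\phi(m'm''j)=\phi(m'jk)+\phi(mm''j).
\]
Hence $\Delta(mjk)=\Delta(m'jk)$, which proves the claim.

The same alternating sum formed with $f$ equals $-a$. By Lemma~\ref{lem:switch}, we can therefore choose a switch with $\Delta\ne0$. We may assume that $\phi(X)=1$.

If $\Delta<0$, then $\phi=1$ on all bases with two points in $X$, and $\phi=0$ on all bases with one point in $X$. Take a line $m''jk$ and a further point $l\in D$. Then~\ref{S:square} gives $\phi(mm''j)+\phi(jkl)=\phi(m''jl)+\phi(mjk)=0$, which is impossible.

So $\Delta>0$. For every basis $X[ii';jj']$, at least one of $(i,j)$ and $(i',j')$ is then active, and thus lies in $I\times J$. By Lemma~\ref{lem:colour}, no such basis is blue or red, whereas each of the six lines other than $X$ is blue or red. Identify these lines with the edges of the complete graph on $D$. A triangle-free graph on four vertices is bipartite. Hence there is a red triangle, a blue triangle, or a blue perfect matching. We exclude each in turn. In the first two cases, let the edges $jk,jl,kl$ of the triangle have labels $m,m',m''$, respectively.

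\begin{itemize}
\item \emph{A red triangle.} The edges $jk$ and $jl$ give $k\sim_{m''}j\sim_{m''}l$, and the edge $kl$ gives $k\sim_ml$. So the basis $m'kl=X[mm'';kl]$ is red.
\item \emph{A blue triangle.} The edges $jk$ and $jl$ give $m'\sim_jm''\sim_jm$, and the edge $kl$ gives $m\sim_km'$. So the basis $m''jk=X[mm';jk]$ is blue.
\item \emph{Disjoint blue edges $jj'$ and $kk'$.} They have a common label $m$, and they give $m'\sim_jm''$ and $m'\sim_km''$. So the basis $mjk$ is blue.
\end{itemize}
Each case is a contradiction.
\end{proof}

\section{Small valuated matroids are R-minor}\label{sec:small}

We begin with an elementary property of tree metrics, which is needed again in Section~\ref{sec:mbv}.

\begin{lemma}\label{lem:tree}
Let $|V|\ge2$, and let $u\colon\binom V2\to\R$ and $v\colon V\to\R$ be such that all triples $(u(ij)+v(k),\,u(ik)+v(j),\,u(jk)+v(i))$ are tied. Put $\theta=\max_{i\ne j}(u(ij)-v(i)-v(j))$ and $w_j=v(j)+\theta$. Then $v(i)=\max_{j\ne i}(u(ij)-w_j)$ for every $i$.
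\end{lemma}

\begin{proof}
The claim says that every $i$ lies in a pair attaining $\theta$. If $jk$ attains $\theta$ and $i\notin\{j,k\}$, then so does $ij$ or $ik$, because the triple is tied.
\end{proof}

\begin{lemma}\label{lem:ranktwo}
Every valuated matroid of rank or corank at most two is R-minor.
\end{lemma}

\begin{proof}
By duality it suffices to treat rank at most two. Ranks zero and one are immediate. In rank two we use induction on $|V|$, starting from the trivial case $|V|=2$. If $p$ is a loop, then $f$ is the principal extension of $f\setminus p$ with all weights $-\infty$. If $p$ is parallel to $x$, then~\ref{F:three} gives a constant $\gamma$ with $f(py)=f(xy)+\gamma$ for all other $y$. So $f$ is again a principal extension of $f\setminus p$. Otherwise $f$ is finite, and Lemma~\ref{lem:tree} with $u=f\setminus p$ and $v(i)=f(ip)$ gives the same conclusion for any $p$. Now apply~\ref{F:closed}.
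\end{proof}

An \emph{initial matroid} of $f$ is the matroid of maximizers of $f$ plus an affine function. We call $f$ \emph{transversal} if it is R-induced from a free matroid.

\begin{theorem}[Fink and Olarte {\cite[Theorem~1.2]{FO}}]\label{thm:FO}
A valuated matroid with connected domain is transversal if and only if all its connected initial matroids are transversal.
\end{theorem}

\begin{lemma}\label{lem:six}
Every valuated matroid $f$ of rank three on six elements is R-minor.
\end{lemma}

\begin{proof}
If $\dom(f)$ is disconnected, then $f$ is a direct sum of valuated matroids on at most five elements, and Lemma~\ref{lem:ranktwo} applies to the summands.

Suppose next that $M(K_4)$ is an initial matroid. After adding an affine function, $f$ is zero on the bases of $M(K_4)$ and negative on its four three-point lines. Since $M(K_4)$ is $F_7$ with a point deleted, $f$ is a deletion of some $h_{\mathbf a}$. We are free to set the three new numbers $a_L$ equal to the least of the four given ones. So $f$ is R-minor by Theorem~\ref{thm:fano}.

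By Theorem~\ref{thm:FO}, it remains to check that every other connected matroid of rank three on six elements is transversal. It suffices to draw it in a triangle so that each element is at a vertex, generic on a side, or generic in the interior. A presentation then joins each element to the vertices of its face. Call a line \emph{long} if it has at least three points.

In a simple matroid on six points, each point lies on at most two long lines. So there are at most four long lines, and four occur only in $M(K_4)$. Up to three long lines can be used as sides, with their intersection points as vertices. If there are five points, one of them doubled, then there are at most two long lines. We use them as sides and can place the doubled point at a vertex. If there are four points, then connectivity excludes long lines, and we place the at most two multiple points at vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
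Lemmas~\ref{lem:ranktwo} and~\ref{lem:six} prove sufficiency. In every other case, $d$ and $n-d$ are both at least three, and one of them is at least four. Take $h_{\mathbf a}$ with a unique minimum, or its dual, and add loops and coloops to reach rank $d$ on $n$ elements. By Theorem~\ref{thm:fano} and~\ref{F:closed}, the result is not R-minor.
\end{proof}

\section{Almost no valuated matroid is R-minor}\label{sec:almost}

Fix a finite set $A\subset\Trop$ with $|A|=k+1\ge3$. After a shift, its largest element is $0$. Let $-a$ be its second largest element, which is finite. We assume that $n$ is large and $n/3\le d\le2n/3$. Put $N=\binom nd$, and note that $\binom n{d-2}\le4N$. Let $\cV$ be the set of valuated matroids $\binom{[n]}d\to A$. Implied constants depend only on $A$.

\subsection{Roadmap to the proof}

Let $P(\lambda)=\sum_\cH\lambda^{|\cH|}$, summed over all stable families $\cH\subseteq\binom{[n]}d$. Sorting the $d$-sets by their sum modulo $n$ yields a stable family of size at least $N/n$~\cite{GS}. By~\ref{F:stable},
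\begin{equation}\label{eq:lower}
|\cV|\ge P(k)\ge3^{N/n}.
\end{equation}
We will show that the number of R-minor members of $\cV$ is not much more than $P(k-1)$.

Section~\ref{sec:pattern} uses switches to find, on every large stable family, a pattern of values that no R-minor function can have. This needs the function to vanish on certain neighbouring sets. Section~\ref{sec:encode} encodes every member of $\cV$ by a small amount of data and its values on a stable family, in a way that supplies the required zeros. The Sauer--Shelah lemma then converts the missing patterns into the bound.

The plan of describing a matroid by a stable family and a little extra data is due to Bansal, Pendavingh and van der Pol~\cite{BPP} and Pendavingh and van der Pol~\cite{PP}. Our encoding is different, as it has to handle valuations.

\subsection{A forbidden pattern}\label{sec:pattern}

Three members of a stable family $\cS$ form a \emph{triangle} if they contain a common $(d-2)$-set or lie in a common $(d+2)$-set. We say that $f\in\cV$ is \emph{level on $\cS$} if $f(Y)=0$ whenever $Y$ is adjacent to two members of the same triangle.

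\begin{proposition}\label{prop:pattern}
Every stable family $\cS$ with $|\cS|\ge Nn^{-7/5}$ has two members $X,Z$ for which no R-minor $f\in\cV$ is level on $\cS$ and satisfies
\[
f(X)=f(Z)=-a,\qquad f<-a\ \text{ on }\cS\setminus\{X,Z\}.
\]
\end{proposition}

We need a standard recursive cut estimate. In a graph with labelled edges, call an edge \emph{$t$-fragile} if its ends can be disconnected by deleting all edges of at most $t$ labels.

\begin{lemma}\label{lem:fragile}
If a graph has $m$ vertices and the edges of each label form a matching, then at most $tm\log_2m$ edges are $t$-fragile.
\end{lemma}

\begin{proof}
If there is a fragile edge, the vertices split into parts of sizes $1\le b\le b'$ joined by edges of at most $t$ labels. There are at most $tb$ such edges. Every other fragile edge is fragile within its part. By induction, the total is at most $tb+tb\log_2b+tb'\log_2b'\le tm\log_2m$.
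\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pattern}]
For $X\in\cS$, let $\cN(X)$ be the set of other members that lie in a triangle with $X$. Each has the form $X[ii';jj']$.

\paragraph{Choosing $X$ and $Z$.}
For a $(d-2)$-set $S$, let $m_S$ count the members of $\cS$ containing $S$. The average of $m_S$ is $\bar m=|\cS|\binom d2/\binom n{d-2}=\Omega(n^{3/5})$. By convexity,
\begin{equation}\label{eq:degree}
\sum_{X\in\cS}|\cN(X)|\ge\sum_Sm_S(m_S-2)\ge(\bar m-2)\binom d2|\cS|=\Omega(n^{13/5})\,|\cS|.
\end{equation}

Fix $X$ for the moment. Call an element \emph{rich} if it lies in $X\triangle Z$ for at least $n^{3/2}$ sets $Z\in\cN(X)$. For all but $n^{5/2}$ of the sets $X[ii';jj']\in\cN(X)$, the four elements $i,i',j,j'$ are rich. From the sets with four rich elements we build a graph $G_i$ on $[n]\setminus X$ for each $i\in X$, and a graph $G_j$ on $X$ for each $j\notin X$. The set $X[ii';jj']$ contributes an edge $jj'$ with label $i'$ to $G_i$, an edge $ii'$ with label $j'$ to $G_j$, and the corresponding edges to $G_{i'}$ and $G_{j'}$. Since $\cS$ is stable, each label forms a matching in each graph.

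Let $t=2\sqrt n$. Call $Z\in\cN(X)$ \emph{good for $X$} if its four elements are rich and none of its four edges is $t$-fragile. By Lemma~\ref{lem:fragile}, only $O(n^{5/2}\log n)$ members of $\cN(X)$ are not good for $X$. Comparing with~\eqref{eq:degree}, we find $X$ and $Z=X[ii';jj']$ that are good for each other. Suppose that an R-minor $f$ as in the statement exists for this pair.

\paragraph{Choosing a switch.}
The four common neighbours of $X$ and $Z$ have value zero, whereas $f(X)+f(Z)=-2a$. By Lemma~\ref{lem:switch} and~\ref{S:square}, some switch satisfies
\[
\phi(X)+\phi(Z)\ne\phi(X[i;j])+\phi(X[i';j'])=\phi(X[i;j'])+\phi(X[i';j]).
\]
If $\phi$ is constant on the four common neighbours, this constant differs from $\phi(X)$ or from $\phi(Z)$. Otherwise both sums on the right equal $1$, and $\phi(X)=\phi(Z)$. After exchanging $X$ with $Z$ or renaming elements, we are in one of two cases:
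\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $\phi$ differs from $\phi(X)$ on all four common neighbours;
\item\label{C2} $\phi(X[i;j])\ne\phi(X)=\phi(Z)$.
\end{enumerate}
We use the notation of Section~\ref{sec:local} at $X$. Since $f$ is level, $X\triangle Z'\subseteq C\cup D$ for all $Z'\in\cN(X)$. By~\ref{S:square}, the function $(p,l)\mapsto\phi(X[p;l])$ on $C\times D$ is the sum of a function of $p$ and a function of $l$. As it takes only the values $0$ and $1$, one summand is constant. Our assumptions are self-dual, so we may suppose that it depends only on $p$. The pair $(i,j)$ is active, and hence so is $(i,l)$ for every $l\in D$. Thus $J=D$ and $i\in I$. In case~\ref{C1}, also $i'\in I$.

\paragraph{Few rich elements lie in $I$.}
Consider the sets $X[pp';ll']\in\cN(X)$ for which $\{p,p'\}$ meets $I$. Apart from $Z$, each is blue or red by Lemma~\ref{lem:colour}(a). Suppose that two blue ones, $X[pp';ll']$ and $X[pp';mm']$, share the pair $pp'$. They form a triangle with $X$. So $X[pp';lm]$ has value zero and is blue, contrary to Lemma~\ref{lem:colour}(b). Since $J=D$, the dual argument shows that no two red ones share the pair $ll'$. Hence there are at most $\binom d2+\binom{n-d}2+1\le n^2/2$ such sets. Each involves at most two elements of $I$, so $I$ contains at most $\sqrt n$ rich elements.

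\paragraph{The contradiction.}
Let $p\in\{i,i'\}\cap I$. Delete from $G_p$ all edges with labels in $I\cup\{i,i'\}$. Only rich labels occur, so at most $t$ labels are affected. Since $Z$ is good for $X$, a path from $j$ to $j'$ remains. An edge $ll'$ of this path has a label $p'\notin I$ and comes from a set $Z'\in\cN(X)$ other than $Z$. As $\alpha_{p'}<\alpha_p=\alpha$, relation~\eqref{T1} gives $\alpha_l(pp')=\alpha+a=-\beta$. Then~\eqref{I2} gives $\beta_p(ll')\le\beta+f(Z')<\beta-a$. Applying~\eqref{T3} along the path, we obtain
\begin{equation}\label{eq:path}
\beta_p(jj')<\beta-a.
\end{equation}

In case~\ref{C1}, this holds for both $p=i$ and $p=i'$. As $\beta_j+f(Z)=\beta-a$, the second triple in~\eqref{T2} is not tied, a contradiction. In case~\ref{C2}, relation~\eqref{T1} gives $\alpha_j(ii')\le\alpha+a=-\beta$. With~\eqref{eq:path}, we get $\alpha_j(ii')+\beta_i(jj')<-a=f(Z)$, although~\eqref{I2} requires equality.
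\end{proof}

\subsection{Encoding valuated matroids}\label{sec:encode}

We first remove infinite values. Fix $K$ larger than the absolute value of every finite element of $A$. For $f\in\cV$, put
\[
\tilde f(X)=\max_Y\bigl(f(Y)-K|X\setminus Y|\bigr).
\]
This is induced from $f$ through a complete bipartite graph, so it is a finite valuated matroid by~\ref{F:ind}. It equals $f$ on $\dom(f)$ and is at most $-K$ elsewhere. In particular, $f(X)>h(X)$ implies $\tilde f(X)>\tilde h(X)$ for $f,h\in\cV$. All values $\tilde f(X)$ lie in one set of size $O(n)$.

The \emph{tropical line with apex $(x_0,y_0)$} is the set of points $(x,y)\in\R^2$ for which $(x-x_0,y-y_0,0)$ is tied. It consists of three rays from the apex, in the directions $(-1,0)$, $(0,-1)$ and $(1,1)$. We use the following observation:
\begin{equation}\label{eq:star}
\parbox{0.82\textwidth}{A tropical line has no three points of which one has the strictly largest first coordinate and another has the strictly largest second coordinate.}
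\end{equation}
Indeed, these two points would lie on the vertical and the horizontal ray, respectively. The third would then be smaller than the apex in both coordinates.

\begin{lemma}\label{lem:types}
The set $\cV$ can be partitioned into $\exp(O(Nn^{-6/5}\log n))$ \emph{types} so that, for each type and all adjacent $X,Y$, the points $(\tilde f(X),\tilde f(Y))$ with $f$ of that type lie on one tropical line.
\end{lemma}

\begin{proof}
We construct a family $\cT$ of $O(Nn^{-11/5})$ sets of size $d-2$ with this property: any adjacent $X,Y$ occur in a three-term relation whose other four sets each contain a member of $\cT$.

Put each $(d-2)$-set into $\cT$ independently with probability $n^{-11/5}$. Consider $X=R+x$ and $Y=R+y$. With $m=\lfloor n/7\rfloor$, choose distinct $i_1,\dots,i_m\in R$ and distinct $j_1,\dots,j_m\notin X\cup Y$. Let $R_0=R\setminus\{i_1,\dots,i_m\}$, so $|R_0|\ge n/6$. For each $r$, the relation for $R-i_r$ and $i_r,j_r,x,y$ involves $X$, $Y$ and four other sets. These $4m$ sets are distinct and contain $R_0$. For each of them, consider the event that deleting some two elements of $R_0$ gives a member of $\cT$. These events are independent, and each has probability $\Omega(n^{-1/5})$. So the probability that no $r$ succeeds for all four of its sets is $\exp(-\Omega(n^{1/5}))$. For each pair $X,Y$ where this happens, add four suitable sets to $\cT$. There are at most $n^2N$ pairs, so the expected size of $\cT$ is $O(Nn^{-11/5})$.

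Let two functions have the same type if their completions $\tilde f$ agree on all $d$-sets containing a member of $\cT$. Since adjacent sets occur in different terms of a three-term relation, this gives the required tropical lines.

To count types, fix $S\in\cT$ and number the other elements $1,2,\dots$. Put $u(ij)=\tilde f(Sij)$ and $\theta(ij)=u(ij)-u(1i)-u(1j)$ for $i,j\ge2$. Every triple $(\theta(ij),\theta(il),\theta(jl))$ is tied. Record all values $u(1j)$. For each $j\ge3$, also record an index $2\le i<j$ minimizing $\theta(ij)$, and the value $u(ij)$. Then $\theta(jl)=\max\{\theta(ij),\theta(il)\}$ for the other indices $2\le l<j$, so the record determines $u$. Thus there are $\exp(O(n\log n))$ possibilities for each $S\in\cT$.
\end{proof}

Fix a linear order on $\cV$ that extends the pointwise order. Call $\cH\subseteq\binom{[n]}d$ a \emph{certificate} for $f$ if $f$ is the last function $h$ of its type with $h\le f$ on $\cH$. The family of all $d$-sets is a certificate. Choose an inclusion-minimal certificate $\cH(f)$ for each $f$. A \emph{class} consists of all functions with a given type and a given family $\cH(f)=\cH$.

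By minimality, for each $X\in\cH(f)$ there is a function $f_X$ of the same type, later than $f$, with $f_X\le f$ on $\cH(f)\setminus\{X\}$. Since $\cH(f)$ is a certificate, $f_X(X)>f(X)$.

\begin{lemma}\label{lem:cert}
The family $\cH(f)$ is stable, and $f<0$ on $\cH(f)$. Within its class, $f$ is determined by its values on $\cH(f)$.
\end{lemma}

\begin{proof}
If $X,Y\in\cH(f)$ were adjacent, the points given by $f,f_X,f_Y$ would violate~\eqref{eq:star}. Next, $f(X)<f_X(X)\le0$. Finally, if two members of a class agree on $\cH$, then neither is later than the other.
\end{proof}

\begin{lemma}\label{lem:level}
Suppose that $f=-a$ on a family $\cS\subseteq\cH(f)$. Then every member of the class of $f$ is level on $\cS$.
\end{lemma}

\begin{proof}
For $X\in\cS$ we have $f_X(X)=0$, and $f_X<0$ on the rest of $\cS$. Let $Y$ be adjacent to distinct $X_1,X_2\in\cS$. Let $(x_r,y_r)$ be the apex of the tropical line for the pair $X_r,Y$.

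Suppose that $x_1<0$. Then the point of $f_{X_1}$ on the first line lies beyond the apex on the diagonal ray. So among the completions of $f,f_{X_1},f_{X_2}$, that of $f_{X_1}$ is strictly largest at $Y$. That of $f_{X_2}$ is strictly largest at $X_2$, which contradicts~\eqref{eq:star} for the second line. Hence $x_1\ge0$, and likewise $x_2\ge0$.

Consequently, every $h$ of this type with $h(X_r)<0$ has $\tilde h(Y)=y_r=\tilde f(Y)$. So $\tilde h(Y)=\tilde f(Y)$ for all $h$ in the class of $f$, and for all $h=f_X$ with $X\in\cS$. In particular, it suffices to show that $f$ is level.

Consider a triangle $X_r=S\cup P_r$, $r=1,2,3$; the other kind is dual. The pairs $P_r$ are disjoint by stability. Put $u(xy)=\tilde f(Sxy)$, and let $u_{rs}\le0$ be the largest value of $u$ between $P_r$ and $P_s$. For $P_1=\{i,i'\}$, $j\in P_2$ and $l\in P_3$, the three-term relation for $\tilde f_{X_1}$ gives
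\begin{equation}\label{eq:level}
u(jl)\le\max\{u(ij)+u(i'l),\ u(il)+u(i'j)\}.
\end{equation}
So $u_{23}\le u_{12}+u_{13}$. Adding the three symmetric inequalities gives $u_{12}=u_{13}=u_{23}=0$.

The pairs with $u=0$ are therefore the bases of a matroid of rank two. By~\eqref{eq:level} and symmetry, none of our six elements is a loop. Each $P_r$ is a parallel pair, because $f(X_r)<0$. The three pairs lie in different parallel classes, because $u_{rs}=0$. Hence $u$ vanishes between different pairs, as required.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Let $|A|\ge3$, and consider a class with family $\cH$. Associate with each R-minor member $f$ the set $\{X\in\cH:f(X)=-a\}$. Suppose that these sets shatter some $\cS\subseteq\cH$ with $|\cS|\ge Nn^{-7/5}$. Then some member equals $-a$ on all of $\cS$, so the whole class is level on $\cS$ by Lemma~\ref{lem:level}. Some R-minor member also has the pattern forbidden by Proposition~\ref{prop:pattern}, a contradiction.

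By the Sauer--Shelah lemma~\cite{Sauer}, the number of associated sets is therefore at most $\sum_{r\le Nn^{-7/5}}\binom Nr=\exp(O(Nn^{-7/5}\log n))$. By Lemma~\ref{lem:cert}, each comes from at most $(k-1)^{|\cH|}$ members of the class. Summing over all classes and using Lemma~\ref{lem:types}, the number of R-minor members of $\cV$ is at most
\[
\exp(O(Nn^{-6/5}\log n))\cdot P(k-1).
\]
Let $s=N/(2n\ln n)$. Families of size at most $s$ contribute at most $(ekN/s)^s=\exp((\frac12+o(1))N/n)$ to $P(k-1)$. The others contribute at most $(1-1/k)^sP(k)$. By~\eqref{eq:lower}, the R-minor members form a proportion $\exp(-\Omega(N/(n\log n)))$ of $\cV$.

Now let the rank vary. If $\binom nd>2^n/n^2$, then $n/3\le d\le2n/3$, and the proportion in rank $d$ is $\exp(-\Omega(2^n/(n^3\log n)))$. All other ranks together contain at most $(n+1)|A|^{2^n/n^2}$ functions, whereas rank $\lfloor n/2\rfloor$ contains $\exp(\Omega(2^n/n^{3/2}))$ valuated matroids by~\eqref{eq:lower}. This proves the stated bound.

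Finally, let $|A|\le2$. We may assume that $f$ has values in $\{0,-a\}$ and attains $0$. If $a=\infty$, then $f$ is a matroid. Otherwise, let $f(X)=-a$, and choose $Y$ with $f(Y)=0$ and $|X\setminus Y|$ minimal. If $|X\setminus Y|\ge2$, then both sets produced by the exchange axiom are closer to $X$ than $Y$ is. This gives $-a\le-2a$, which is false. Hence $f(X)=\max\{-a|X\setminus Y|:f(Y)=0\}$ for all $X$, and $f$ is induced from its matroid of maximizers through a complete bipartite graph.
\end{proof}

\section{Matroid based valuations}\label{sec:mbv}

A \emph{weighted rank function} assigns to $X$ the largest weight of an independent subset of $X$, for a given matroid with non-negative weights. The \emph{merge} of $v_1$ and $v_2$ is $X\mapsto\max_{Y\subseteq X}(v_1(Y)+v_2(X\setminus Y))$. The \emph{endowment} of $v$ by $T$ is $X\mapsto v(X\cup T)-v(T)$, defined on the subsets of $V\setminus T$. We use three known results.

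\begin{enumerate}[label=(G\arabic*)]
\item\label{G:local} A valuation is gross substitutes if and only if it is submodular and all triples $(v(Sij)+v(Sk),\,v(Sik)+v(Sj),\,v(Sjk)+v(Si))$ with distinct $i,j,k\notin S$ are tied~\cite{RGP}.
\item\label{G:layers} Gross substitutes valuations are valuated generalized matroids. If $v$ is a valuated generalized matroid on $V$ and $V'$ is a disjoint copy of $V$, then $Z\mapsto v(Z\cap V)$ is a valuated matroid of rank $|V|$ on $V\cup V'$; see~\cite[Section~1 and Appendix~C]{HLSV}. Taking a minor, $Z\mapsto v(Z\cap V)$ is also a valuated matroid on the $r$-subsets of $V+p$, for $1\le r\le|V|$, unless it is identically $-\infty$.
\item\label{G:rep} If $v$ is matroid based, then there are a weighted bipartite graph $(V\cup W,U;E)$ and a generalized matroid $\mathcal I$ on $U$ such that $v(X)$ is the largest weight of a matching of $X\cup W$ onto a member of $\mathcal I$~\cite[Section~7]{HLSV}. Here a generalized matroid is the domain of a $\{0,-\infty\}$-valued valuated generalized matroid.
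\end{enumerate}

\subsection{A counterexample on six items}

Let $h=h_{\mathbf a}$ on $[7]$, with $\mathbf a=(1,2,2,2,2,2,2)$. For $X\subseteq[6]$, put
\[
v(X)=|X|\,(13-|X|)+u(X),\qquad
u(X)=\begin{cases}h(X+7)&\text{if }|X|=2,\\ h(X)&\text{if }|X|=3,\\ 0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:sixitems}
The function $v$ is a gross substitutes valuation that is not matroid based.
\end{lemma}

\begin{proof}
We have $-2\le u\le0$, and any two sets in the support of $u$ have symmetric difference of size at least three. On $\{0,\dots,6\}$, the function $r(13-r)$ has increments at least $2$ and second differences $-2$. Hence $v$ is monotone and submodular. Moreover, $u$ lowers at most one entry of each triple in~\ref{G:local}. So $v$ is a gross substitutes valuation.

Suppose that $v$ is matroid based, and take a representation as in~\ref{G:rep}. By~\ref{G:layers}, the sets $B\subseteq U+p$ with $|B|=|W|+3$ and $B\cap U\in\mathcal I$ are the bases of a matroid. Add an edge $(7,p)$ of weight zero. The resulting R-minor function on $[7]$ is
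\[
Z\longmapsto v(Z\cap[6])=h(Z)+30-8\,|Z\cap\{7\}|.
\]
By~\ref{F:closed}, $h$ is R-minor, contradicting Theorem~\ref{thm:fano}.
\end{proof}

\subsection{Five items}

Call $u\colon2^V\to\Trop$ a \emph{projection} if $u(X)=\max_{Y\subseteq Q}F(X\cup Y)$ for an R-minor valuated matroid $F$ on a disjoint union $V\cup Q$. Sets of the wrong size have $F$-value $-\infty$.

\begin{lemma}\label{lem:proj}
Every gross substitutes valuation $v$ on five items is a projection.
\end{lemma}

\begin{proof}
If $u$ is a projection, then so is $X\mapsto u(V\setminus X)$, by duality. For $w\in\R^V$, so is
\[
u^w(X)=\max\Bigl\{u(X),\ \max_{j\in V\setminus X}\bigl(u(X+j)-w_j\bigr)\Bigr\}.
\]
To see this, take the principal extension of $F$ with weights $-w_j$ on $V$ and $-\infty$ on $Q$, and add the new element to $Q$.

Let $v_{[r,s]}$ agree with $v$ on sets of sizes $r,\dots,s$ and be $-\infty$ elsewhere. By~\ref{G:layers} and Lemma~\ref{lem:six}, $v_{[2,3]}$ is a projection. Apply Lemma~\ref{lem:tree} to the values of $v$ on pairs and singletons, and let $w$ be the resulting vector. For $i\in X$ and $j\notin X$, submodularity gives
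\[
v(X+j)-v(X)\le v(ij)-v(i)\le w_j.
\]
Hence $(v_{[2,s]})^w=v_{[1,s]}$ for $s\ge2$. Similarly, $w'_j=v(j)-v(\emptyset)$ gives $(v_{[1,s]})^{w'}=v_{[0,s]}$. Thus $v_{[0,3]}$ is a projection.

Put $v^*(X)=v(V\setminus X)$. Then $(v^*)_{[2,5]}$ is a projection. The two steps above use only submodularity and the tied triples of~\ref{G:local}, and both properties pass to $v^*$. So $v^*$ is a projection, and hence so is $v$.
\end{proof}

\begin{lemma}\label{lem:projmbv}
Every valuation $v$ that is a projection is matroid based.
\end{lemma}

\begin{proof}
Let $(G,\M,c,W)$ represent the function $F$ on $V\cup Q$. By monotonicity, $v(X)=\max\{F(Z):Z\subseteq X\cup Q\}$. Obtain $c'$ from $c$ by adding a constant $K$ to all edges, and a further $K$ to the edges at $W$. For $Z\subseteq L:=V\cup Q\cup W$, let $\omega(Z)$ be the largest $c'$-weight of a matching of a subset of $Z$ onto an independent set of $\M$. For large $K$ we have $c'\ge0$, and every optimal matching for $X\cup Q\cup W$ covers both $W$ and a basis. Therefore
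\[
\omega(X\cup Q\cup W)=v(X)+K(\operatorname{rk}\M+|W|).
\]

We define weighted rank functions on the item set $L\cup E$. Let $\rho_0(Y)$ be the largest $c'$-weight of a set of edges in $Y$ whose ends in $U$ are distinct and independent in $\M$. Fix $K'>c'(E)$. For $x\in L$, with set of incident edges $\delta(x)$, let
\[
\rho_x(Y)=K'\min\bigl\{|\delta(x)|,\ |Y\cap(\delta(x)+x)|\bigr\}.
\]
Merge all these functions and evaluate at $Z\cup E$, where $Z\subseteq L$. By the choice of $K'$, an optimal division gives every $\rho_x$ its maximum value $K'|\delta(x)|$. This is possible exactly when $\rho_0$ receives at most one edge at each $x\in Z$ and none at any $x\in L\setminus Z$. So the merge has value $K'|E|+\omega(Z)$. Its endowment by $E\cup Q\cup W$ is $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mbv}]
Lemmas~\ref{lem:proj} and~\ref{lem:projmbv} settle $n=5$, and Lemma~\ref{lem:sixitems} settles $n=6$. Adding items of marginal value zero preserves gross substitutability, and endowment by these items recovers the original valuation. So the positive statement extends to all $n\le5$, and the negative one to all $n\ge6$.
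\end{proof}

\end{document}
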